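# Closed formulas and sharp bounds for Kähler normal coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jentsch and Weingart proved that the change from Kähler to Riemannian normal coordinates is a universal power series in the curvature and its covariant derivatives. They gave a recursion for it and solved the recursion on Hermitian symmetric spaces. We give every term of this series and of its inverse in closed form, for an arbitrary affine connection on a complex manifold. The coefficients of the inverse count linear extensions of partial orders attached to rooted trees, and for Kähler metrics its terms are linearly independent. We also prove sharp non-perturbative bounds on complete Kähler manifolds. Finally, we show that the symmetric-space formula, if it holds at a single point, forces an analytic Kähler metric to be locally symmetric.

## 1. Introduction

### Setting

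Let $(M,I)$ be a complex manifold with an affine connection $\nabla$, torsion $T$ and curvature $R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$. All tensors are extended complex-linearly. Put $E=T^{1,0}M$ and $\pi=\frac12(1-iI)$. For real vectors $X,Y$ we write $x=\pi X$ and $y=\pi Y$, so that $X=x+\bar x$. In $\nabla^m_{U_1,\dots,U_m}$ the first argument belongs to the outermost derivative, and $\nabla^m_U=\nabla^m_{U,\dots,U}$.

Expand $\exp_p(x+\bar x)$ in a holomorphic chart and delete all monomials containing $\bar x$. The result is independent of the chart. It is the *holomorphic exponential map* $h_p:E_p\to M$ of Demailly [D1, D2] and Kapranov [K]. Put
$$w_p=h_p^{-1},\qquad K=\exp_p^{-1}\circ h_p,\qquad W=K^{-1}=w_p\circ\exp_p .$$
These are formal series for smooth $\nabla$, and germs of maps for real-analytic $\nabla$. For a Kähler metric, $w_p$ is Bochner's Kähler normal chart [Bo] (see [Y, §3]).

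Following [JW], call $\nabla$ *balanced* if $T=0$, $\nabla I=0$ and $R(I\cdot,I\cdot)=R$. In this case $K$ has no purely holomorphic terms of degree $\ge2$. This is the normalization used in [JW], so $h_p$ is their map $\mathrm{knc}_p$ and $K$ is their difference element.

### Previous results

Higashijima, Itou and Nitta [HIN] compared the two coordinate systems at low order. The best results I know are those of Jentsch and Weingart.

* **Universality** [JW, Theorem 4.6 and the discussion following it]. For balanced connections, each term of $K$ and $K^{-1}$ is a universal composition polynomial in $I,R,\nabla R,\dots$. The terms satisfy a recursion, and $K^{-1}$ is computed through degree five. Such polynomials are not unique, because of the Ricci identities.
* **Symmetric spaces** [JW, Theorem 5.3]. On a Hermitian locally symmetric space, with $(\operatorname{ad}IX)^2U=R(IX,U)IX$,
$$W(X)=\pi\,\frac{\tanh(\frac12\operatorname{ad}IX)}{\frac12\operatorname{ad}IX}\,X. \tag{1}$$

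Xu [X] uses trees for a different problem, that of expressing curvature derivatives through partial derivatives of the metric. I know of no closed formula for $K$ or $K^{-1}$ on general Kähler manifolds.

### New results

In Section 2 we define explicit tensors $B_k(X;v_1,\dots,v_k)$, $k\ge0$, symmetric in the $v_i$. For a balanced connection and $v_i\in E$ they are
$$B_0(X)=x,\qquad B_1=0,\qquad B_k(X;v_1,\dots,v_k)=(\nabla^{k-2}_{v_3,\dots,v_k}R)(v_1,\bar x)v_2\quad(k\ge2). \tag{2}$$

A *tree* will be a finite rooted tree with a label $m_\nu\in\{0,1,2,\dots\}$ at each vertex $\nu$, taken up to isomorphism. Write $\tau=[\tau_1,\dots,\tau_k]_m$ if the root has label $m$ and carries the subtrees $\tau_1,\dots,\tau_k$, where $k\geq 0$. Define
$$F_\tau(X)=(\nabla^m_XB_k)(X;F_{\tau_1}(X),\dots,F_{\tau_k}(X)).$$
This is homogeneous of degree $|\tau|=\sum_\nu(1+m_\nu)$. Let $\sigma(\tau)$ be the number of automorphisms of $\tau$.

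Order the vertices by parent $<$ child, and below each vertex $\nu$ attach a chain of $m_\nu$ new elements. These relations generate a partial order on $|\tau|$ elements. Let $e(\tau)$ be its number of linear extensions.

For $K$ we need a second kind of tree. A *diagram* $\omega$ consists of a root of type $(m,k)\neq(0,0)$, with $m+1$ ordered *base slots* and $k$ ordered *fibre slots*. Each slot is empty or carries a smaller diagram. Put
$$H_\omega(y)=(\nabla^m_{U_1,\dots,U_m}B_k)(U_0;v_1,\dots,v_k).$$
Here $U_i=Y$ if the $i$-th base slot is empty, and $U_i=H_{\omega'}+\overline{H_{\omega'}}$ if it carries $\omega'$. Likewise $v_i=y$ or $v_i=H_{\omega'}$, according to the $i$-th fibre slot.

Let $b$ be the total number of occupied base slots in $\omega$, and $l_\nu$ the number of empty fibre slots at $\nu$. With $G(t,s)=\mathbf 1_{s>t}-(1-t)$, define the rational number
$$c(\omega)=(-1)^b\int\prod_\nu\frac{t_\nu^{m_\nu}(1-t_\nu)^{l_\nu}}{m_\nu!\,k_\nu!}\prod_{\mu\text{ in a fibre slot of }\nu}G(t_\nu,t_\mu)\;\prod_\nu dt_\nu ,$$
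where every $t_\nu$ runs over $[0,1]$.

**Theorem 1 (closed formulas).** *For every affine connection on a complex manifold, as Taylor series,*
$$W(X)=\sum_\tau\frac{e(\tau)}{\sigma(\tau)\,|\tau|!}\,F_\tau(X), \tag{3}$$
$$\pi K(y)=y-\sum_\omega c(\omega)H_\omega(y). \tag{4}$$
*In particular, all terms of $K$ and $K^{-1}$ are universal composition polynomials in $I,T,R$ and their covariant derivatives.*

No compatibility between $\nabla$ and $I$ is assumed. The theorem therefore covers the Chern, Bismut and Levi-Civita connections of every Hermitian metric.

In the balanced case only *reduced* trees contribute to (3): every leaf has label $0$, and no vertex has exactly one child. Write $L=R(x,\bar x)$ and $L_{U_1\dots U_r}=(\nabla^r_{U_1,\dots,U_r}R)(x,\bar x)$. Then (3) begins
$$\begin{aligned}W={}&x+\tfrac1{3!}Lx+\tfrac1{4!}(L_x+L_X)x+\tfrac1{5!}(L_{xx}+L_{Xx}+L_{XX}+4L^2)x\\&+\tfrac1{6!}\big(L_{xxx}+L_{Xxx}+L_{XXx}+L_{XXX}+5LL_x+9LL_X+10L_xL+4L_XL\big)x+\cdots\end{aligned} \tag{5}$$
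Through degree five this agrees with [JW], after one use of the Ricci identity.

For a Kähler metric $g$, put $\langle u,v\rangle=2g(u,\bar v)$ on $E$, so that $|x|=|X|$. Normalize local potentials by $\langle\partial_i,\partial_j\rangle=\varphi_{i\bar j}$. Calabi's diastasis [C] is
$$D(p,q)=\varphi(p,\bar p)+\varphi(q,\bar q)-\varphi(p,\bar q)-\varphi(q,\bar p).$$
The function $D(p,\cdot)$ is the Kähler normal potential of [JW].

**Theorem 2 (uniqueness and the potential).**

(a) *The $F_\tau$ with $\tau$ reduced are linearly independent: no nontrivial finite complex linear combination of them vanishes on all Kähler manifolds. Thus the coefficients of these monomials in (3) are unique, and no term can be omitted.*

(b) *Let $m(\tau)$ be the root label, and let $\tau^+$ be $\tau$ with this label raised by one. On every Kähler manifold, as Taylor series,*
$$D(p,\exp_pX)=\sum_{\tau\text{ reduced}}\frac{2(m(\tau)+1)\,e(\tau^+)}{\sigma(\tau)\,(|\tau|+1)!}\operatorname{Re}\langle F_\tau(X),x\rangle .$$

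The next theorem replaces formal series by estimates on explicit balls. Let $A(s)=\sum_{k\ge2}a_ks^k$, with $a_k\ge0$, have radius of convergence $\varrho\in(0,\infty]$. Put
$$r_A=\int_0^\varrho\frac{ds}{1+A(s)},\qquad s_A=\sup\{s\in[0,\varrho):A(s)<1\}.$$
Let $\tan_A:[0,r_A)\to[0,\varrho)$ be the solution of $u'=1+A(u)$, $u(0)=0$.

**Theorem 3 (sharp comparison).** *Let $M$ be a complete connected smooth Kähler manifold. Suppose that at every point*
$$|(\nabla_v^{k-2}R)(v,\bar x)v|\le k!\,a_k|v|^k|x|\qquad(v,x\in E,\ k\ge2). \tag{6}$$
*Then the following hold for every $p\in M$.*

(a) *The metric is real analytic.*

(b) *The germs $W(X)$ and $D(p,\exp_pX)$ extend analytically to $|X|<r_A$. With $r=|X|$, the extensions satisfy*
$$|W(X)-x|\le\tan_Ar-r,\qquad |D(p,\exp_pX)-r^2|\le2\int_0^r(\tan_At-t)\,dt .$$

(c) *The germ $h_p$ extends to a locally biholomorphic map $\{|y|<s_A\}\to M$, and*
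$$\operatorname{dist}(p,h_p(y))\le\int_0^{|y|}\frac{ds}{1-A(s)} .$$

*For $A(s)=s^2$, the radius and both bounds in (b) are attained by $\mathbb{CP}^n$. The radius and the bound in (c) are attained by complex hyperbolic space.*

Every compact real-analytic Kähler manifold satisfies (6) for some $A$ (see Section 5). In the compact case the hypothesis is therefore equivalent to analyticity.

**Theorem 4 (converse of the symmetric-space formula).** *A connected real-analytic Kähler manifold is locally symmetric if (1) holds at a single point.*

The method is to fix the endpoint of a geodesic and move the *centre* of the holomorphic chart along it. This gives a first-order equation of Riccati type. In the Kähler case the underlying connection is Kapranov's [K, §§2.5–2.9], and it reappears in [JW, Corollary 4.12]. We derive it for arbitrary $\nabla$ and integrate it along geodesics. The tree expansion, and the test polynomials in Section 4, adapt ideas from Butcher's theory of elementary differentials [Bu].

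## 2. The transport equation

For $v\in E_p$ define endomorphisms of $T_pM\otimes\mathbb C$ by
$$\alpha_jU=\frac{(\nabla_v^{j-1}T)(v,U)}{(j-1)!}\quad(j\ge1),\qquad \beta_jU=\frac{(\nabla_v^{j-2}R)(v,U)v}{(j-2)!}\quad(j\ge2),\qquad \Pi=\sum_{j\ge0}\frac{\nabla^j_v\pi}{j!}.$$
Put $C_{j,n}=\frac{\alpha_j}{n}+\frac{\beta_j}{n(n-1)}$, omitting the second term for $j=1$. For $\epsilon\in\{0,1\}$ put
$$J_\epsilon=1+\sum_{r\ge1}\ \sum_{j_1,\dots,j_r\ge1}C_{j_r,n_r}\cdots C_{j_1,n_1},\qquad n_i=\epsilon+j_1+\dots+j_i .$$
The series $\pi\Pi J_1|_E$ equals $1+O(v)$, so it is inverted by a geometric series. Define
$$\mathcal V(X;v)=(\pi\Pi J_1|_E)^{-1}\,\pi\Pi\big(J_0X+J_1(\nabla_X\pi)v\big)-(\nabla_X\pi)v=:\sum_{k\ge0}\frac1{k!}B_k(X;v,\dots,v), \tag{7}$$
with $B_k$ symmetric in its last $k$ arguments. Extend $B_k$ to all complex vectors by applying $\pi$ to those arguments.

Then $B_0(X)=x$. Each $B_k$ is a universal composition polynomial in $\pi,T,R$ and their covariant derivatives. By the Leibniz rule, so is each $\nabla^mB_k$.

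**The balanced case.** Here $\Pi=\pi$ and $\alpha_j=0$. The curvature preserves $E$ and satisfies $R(E,E)=0$. Since $\pi$ is parallel, its covariant derivatives have the same properties. So each $\beta_j$ kills $E$ and takes values in $E$. Hence $\beta_j\beta_l=0$, and
$$J_1|_E=1,\qquad J_0=1+\sum_{j\ge2}\frac{\beta_j}{j(j-1)}.$$
This gives (2) when all $v_i$ are equal. The right side of (2) is symmetric in the $v_i$, by the two Bianchi identities, the Ricci identity and $R(E,E)=0$. So (2) holds.

**Lemma 5.** *Let $\nabla$ be real analytic. Then $\mathcal V$ is analytic near the zero section of $E$. For fixed $q$, the section $v(p)=w_p(q)$, defined for $p$ near $q$, satisfies*
$$\nabla_Xv=-\mathcal V(X;v). \tag{8}$$

*Proof.* Work in a holomorphic chart $z$, and replace $\bar z$ by an independent variable $\zeta$. Then $\nabla$ extends to a holomorphic connection near $\{\zeta=\bar z\}$, with exponential map $\operatorname{Exp}$. The tensor $\pi$ extends to the projection onto the $z$-directions. By definition, $z(h_p(v))=z(\operatorname{Exp}_pv)$ for $v\in E_p$. In particular $w_p(q)$ is analytic in $(p,q)$.

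Take a curve $p(\varepsilon)$ in $M$ with initial velocity $X$, and consider the geodesics
$$\gamma(s,\varepsilon)=\operatorname{Exp}_{p(\varepsilon)}\big(s\,v(p(\varepsilon))\big).$$
At $\varepsilon=0$ put $J=\partial_\varepsilon\gamma$ and $P=\nabla_\varepsilon\partial_s\gamma$. The definitions of torsion and curvature give
$$\nabla_sJ=P+T(\partial_s\gamma,J),\qquad\nabla_sP=R(\partial_s\gamma,J)\partial_s\gamma,\qquad J(0)=X,\quad P(0)=\nabla_Xv .$$

In a parallel frame along $\gamma(\cdot,0)$, any analytic tensor $S$ equals $\sum_js^j\nabla_v^jS/j!$. In this frame, therefore,
$$J(s)=X+s\nabla_Xv+\int_0^s\sum_jt^{j-1}\alpha_jJ(t)\,dt+\int_0^s(s-t)\sum_jt^{j-2}\beta_jJ(t)\,dt .$$
The integral operator on the right sends $s^nU$ to $\sum_js^{n+j}C_{j,n+j}U$. Iterating gives
$$J(1)=J_0X+J_1\nabla_Xv.$$
The series $J_0,J_1$ are solution operators of a linear ODE depending analytically on $(p,v)$. So they are analytic for small $v$, as are $\Pi$ and $\mathcal V$.

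Now $z(\gamma(1,\varepsilon))=z(q)$ is constant. Thus $\pi$ kills $J(1)$, which in the parallel frame reads
$$\Pi(J_0X+J_1\nabla_Xv)=0 .$$
Differentiating $v=\pi v$ gives $\nabla_Xv=\pi\nabla_Xv+(\nabla_X\pi)v$. Insert this, apply $\pi$, and solve for $\pi\nabla_Xv$. The result is (8). ∎

## 3. Proof of Theorem 1

Each Taylor coefficient in (3) and (4) depends only on a finite jet at $p$ of the Christoffel symbols in a holomorphic chart. Replacing these by Taylor polynomials, we may assume that $\nabla$ is analytic.

For small $X$ let $\gamma(t)=\exp_p(tX)$. Let $v(t)$ be the vector $w_{\gamma(t)}(\gamma(1))$, parallel transported back to $p$. Then $v(1)=0$ and $v(0)=W(X)$. By Lemma 5,
$$v(t)=\sum_{m,k\ge0}\int_t^1\frac{s^m}{m!\,k!}\,(\nabla_X^mB_k)\big(X;v(s),\dots,v(s)\big)\,ds, \tag{9}$$
with all tensors evaluated at $p$. Every term on the right contains an explicit factor $X$. So (9) determines the homogeneous components of $v(t)$ in $X$ successively.

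**Formula (3).** For $\tau=[\tau_1,\dots,\tau_k]_m$ define
$$b_\tau(t)=\int_t^1\frac{s^m}{m!}\prod_{i=1}^kb_{\tau_i}(s)\,ds .$$
We claim that
$$v(t)=\sum_\tau\frac{b_\tau(t)}{\sigma(\tau)}F_\tau(X). \tag{10}$$
Substitute (10) into (9) and expand multilinearly. Suppose the distinct trees among $\tau_1,\dots,\tau_k$ have multiplicities $\mu_1,\mu_2,\dots$. Then $\tau$ arises from $k!/\prod\mu_j!$ ordered tuples, and $\sigma(\tau)=\prod\mu_j!\prod\sigma(\tau_i)$. So (10) solves (9), which proves the claim.

Unwinding the definition, $b_\tau(0)$ is the integral of $\prod_\nu t_\nu^{m_\nu}/m_\nu!$ over those $t_\nu\in[0,1]$ which increase from parent to child. Also, $t^m/m!$ is the volume of $\{0<s_1<\dots<s_m<t\}$. Thus $b_\tau(0)$ is the volume of the set of order-preserving maps from the partial order of $\tau$ to $[0,1]$. Up to a null set, this set consists of one simplex of volume $1/|\tau|!$ for each linear extension. So $b_\tau(0)=e(\tau)/|\tau|!$, and (3) follows.

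**Formula (4).** Put
$$N(t)=\sum_{(m,k)\ne(0,0)}\frac{t^m}{m!\,k!}(\nabla^m_XB_k)(X;v(t),\dots,v(t)). \tag{11}$$
Then (9) says $v(t)=(1-t)x+\int_t^1N$. Take $y=v(0)$ as the independent variable, so that $X=K(y)$. We obtain $x=y-\int_0^1N$, and hence
$$X=Y-\int_0^1\big(N(s)+\overline{N(s)}\big)ds,\qquad v(t)=(1-t)y+\int_0^1G(t,s)N(s)\,ds .$$
Substitute these expressions into the $m+1$ arguments $X$ and the $k$ arguments $v(t)$ of (11). Every term has at least two arguments, so the resulting equation determines $N$ degree by degree.

Iterating this equation produces each diagram exactly once. Choosing $Y$ or $(1-t)y$ leaves a slot empty. Choosing the integral attaches a smaller diagram, with factor $-1$ in a base slot and $G(t,s)$ in a fibre slot. All these factors are real, so conjugation acts only on the $H_{\omega'}$. Hence $\int_0^1N=\sum_\omega c(\omega)H_\omega$, which is (4). ∎

## 4. Proof of Theorem 2

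**(a)** Suppose that $\sum\lambda_\tau F_\tau=0$ is a nontrivial universal relation among reduced trees. Let $n(\tau)$ be the number of inner (non-leaf) vertices. Let $n$ be its minimum over the trees with $\lambda_\tau\ne0$.

Apply the relation at the origin to the potential $|z|^2+\varepsilon\psi(z,\bar z)$, where $\psi$ is a real polynomial. The Christoffel symbols are $O(\varepsilon)$, and
$$R(\partial_i,\partial_{\bar a})\partial_j=-\varepsilon\sum_l\psi_{ij\bar a\bar l}\,\partial_l+O(\varepsilon^2).$$
So $F_\tau=(-\varepsilon)^{n(\tau)}\Phi_\tau+O(\varepsilon^{n(\tau)+1})$. Here $\Phi_\tau=x$ for a single leaf. Otherwise, writing $\zeta=\bar z$ and $\xi=\bar x$,
$$\Phi_\tau^l=\Big[(x\cdot\partial_z+\xi\cdot\partial_\zeta)^m\,(\xi\cdot\partial_\zeta)\,\partial_{\zeta_l}\prod_{i=1}^k(\Phi_{\tau_i}\cdot\partial_z)\;\psi\Big](0). \tag{12}$$
The coefficient of $\varepsilon^n$ gives $\sum_{n(\tau)=n}\lambda_\tau\Phi_\tau=0$. This identity is polynomial in $x,\xi$ and the coefficients of $\psi$, and it holds on a real form of the space of these variables. It therefore holds for independent $x,\xi$ and all complex polynomials $\psi(z,\zeta)$.

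Among the trees with $n(\tau)=n$ and $\lambda_\tau\neq0$, choose $\tau_0$ with the largest label sum $\mu=\sum_\nu m_\nu$. The part of the identity of degree $n+\mu$ in $\xi$ is
$$\sum_{n(\tau)=n,\ \sum m_\nu=\mu}\lambda_\tau\widehat\Phi_\tau=0, \tag{13}$$
where $\widehat\Phi$ is defined by the recursion (12) with the summand $x\cdot\partial_z$ deleted from the first factor.

Index the coordinates by the vertices of $\tau_0$ and one further index $*$. Let $x$ have component $1$ at each leaf of $\tau_0$ and $0$ elsewhere. Let $\xi$ have component $1$ at $*$ and $0$ elsewhere. Take
$$\psi=\sum_{\nu\text{ inner}}\zeta_\nu\,\frac{\zeta_*^{m_\nu+1}}{(m_\nu+1)!}\prod_{\nu'\text{ child of }\nu}z_{\nu'} .$$
Let $\nu$ be a vertex of $\tau_0$, and let $\tau=[\tau_1,\dots,\tau_k]_m$ with $k\ge2$. Then $\widehat\Phi^\nu_\tau$ vanishes unless $\nu$ has label $m$ and exactly $k$ children. In that case it equals $\sum\prod_i\widehat\Phi_{\tau_i}^{\nu_i}$, summed over all orderings $\nu_1,\dots,\nu_k$ of the children.

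By induction, $\widehat\Phi_\tau^\nu$ is the number of isomorphisms from $\tau$ to the subtree of $\tau_0$ rooted at $\nu$. The root component of (13) is therefore $\lambda_{\tau_0}\sigma(\tau_0)=0$, a contradiction.

**(b)** As before we may assume that the potential is analytic. Bochner's coordinates are given by the standard formula (see [Y, §3.1])
$$\langle w_p(q),\partial_a\rangle=\varphi_{\bar a}(q,\bar p)-\varphi_{\bar a}(p,\bar p).$$
The right side equals $-\partial D(p,q)/\partial\bar p_a$. With the notation of Section 3, this gives $\frac d{dt}D(\gamma(t),\gamma(1))=-2\operatorname{Re}\langle v(t),x\rangle$. Hence
$$D(p,\exp_pX)=2\operatorname{Re}\int_0^1\langle v(t),x\rangle\,dt. \tag{14}$$
Insert (10). By Fubini's theorem, $\int_0^1b_\tau=(m(\tau)+1)\,b_{\tau^+}(0)$, and the formula follows. ∎

## 5. Proof of Theorem 3

Write $E(s)=\{v\in E:|v|<s\}$. By (2) and (6), the series $\mathcal V$ converges locally uniformly on $E(\varrho)$, and
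$$|\mathcal V(X;v)-x|\le|X|\,A(|v|). \tag{15}$$
Conversely, on a compact analytic Kähler manifold, Lemma 5 shows that $\mathcal V(X;\cdot)$ is holomorphic and bounded on the fibres of some $E(s)$, uniformly for $|X|=1$. Cauchy's estimates then give (6) for some $A$, as stated in the introduction.

### (a) Analyticity

We show that $g$ is analytic, and that $\mathcal V$ is analytic on all of $E(\varrho)$.

In a holomorphic chart with smooth potential $\varphi$, put $\eta_b=\varphi_{\bar b}$ and $f_{ab}=\partial_{\bar a}\eta_b$. Let $Z_c$ be the frame of $E$ with
$$Z_c\eta_b=\langle Z_c,\partial_b\rangle=\delta_{cb}.$$
For $u\in E$ we have $\nabla_{\bar u}\partial_b=0$, and hence $\nabla_uZ_c=0$. In particular the $Z_c$ commute. Applying the vector field $\nabla_{\bar a}Z_c=[\partial_{\bar a},Z_c]$ to $\eta_b$ gives
$$\nabla_{\bar a}Z_c=-\sum_b(Z_cf_{ab})Z_b .$$
Let $v=\sum v_cZ_c$ with constant $v_c$, regarded also as a derivation. The fields $v,Z_b,\partial_{\bar a}$ are parallel in the directions of $E$. It follows that
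$$(\nabla^{k-2}_vR)(v,\partial_{\bar a})v=-\sum_b(v^kf_{ab})Z_b\qquad(k\ge2). \tag{16}$$

Use $(z,\lambda)$, with $\lambda_c=v_c+\eta_c(z)$, as smooth coordinates on $E$. Fix $a,b$, and in multi-index notation put
$$S_n(z,\lambda)=\sum_{|\mu|\le n}\frac{(\lambda-\eta(z))^\mu}{\mu!}\,(Z^\mu f_{ab})(z).$$
By (6) and (16), $S_n$ converges locally uniformly on $E(\varrho)$ to a continuous function $\Psi_{ab}$. Let $Z_c$ act in $z$ at fixed $\lambda$. The resulting sum telescopes:
$$Z_cS_n=\sum_{|\mu|=n}\frac{(\lambda-\eta)^\mu}{\mu!}Z^\mu Z_cf_{ab}=\partial_{\lambda_c}(S_{n+1}-S_n).$$
By Cauchy's estimates in $\lambda$, this tends to zero locally uniformly. Since the $Z_c$ form a frame of $E$, so does $\partial_{z_i}S_n$. Also $\partial_{\bar\lambda_c}S_n=0$. Thus $\Psi_{ab}$ satisfies the Cauchy–Riemann equations in $(\bar z,\lambda)$ as a distribution, and so is holomorphic in $(\bar z,\lambda)$.

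On the zero section we obtain $\partial_{\bar a}\eta_b=\Psi_{ab}(\bar z,\eta)$. Differentiating,
$$\sum_a\partial_a\partial_{\bar a}\eta_b=\sum_{a,c}\frac{\partial\Psi_{ab}}{\partial\lambda_c}(\bar z,\eta)\,\partial_a\eta_c .$$
This is an elliptic system with analytic nonlinearity, whose principal part is the Euclidean Laplacian. Smooth solutions of analytic elliptic systems are analytic [M]. So $\eta$ is analytic, and so is $\varphi_{i\bar b}=\partial_i\eta_b$.

By (16), $\mathcal V(X;v)$ differs from $-\sum\bar x^a\Psi_{ab}Z_b$ only by analytic terms of degree at most one in $v$. Hence $\mathcal V$ is analytic on $E(\varrho)$.

### (b) Bounds along geodesics

Let $r=|X|<r_A$ and $\gamma(t)=\exp_p(tX)$. Solve
$$\nabla_tv=-\mathcal V(\dot\gamma;v),\qquad v(1)=0,$$
backwards in $t$, in a parallel frame. By (15), $|v(t)|\le r\int_t^1(1+A(|v|))$ as long as the solution exists. Since $A$ is nondecreasing and locally Lipschitz, ODE comparison gives
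$$|v(t)|\le\tan_A(r(1-t))\le\tan_Ar<\varrho .$$
So the solution exists on $[0,1]$, and by (a) it depends analytically on $X$. Using (15) again,
$$|v(t)-(1-t)x|\le r\int_t^1A\big(\tan_A(r(1-s))\big)\,ds=\tan_A(r(1-t))-r(1-t). \tag{17}$$
For small $X$, this $v$ is the function of Section 3. Hence $v(0)$ and the right side of (14) are the required extensions. The first bound is (17) at $t=0$. The second follows by inserting (17) into (14).

### (c) Extension of $h_p$

Call a curve $(\gamma,v)$ in $E(\varrho)$ *horizontal* if $\nabla_tv=-\mathcal V(\dot\gamma;v)$. This defines an analytic distribution $\mathcal H$ complementary to the fibres. Choose an open neighbourhood $\mathcal U$ of the zero section on which $h(p,v)=h_p(v)$ is analytic, is fibrewise locally biholomorphic, and satisfies $dh(\mathcal H)=0$. The last condition is Lemma 5.

On $E(s_A)$ consider the analytic flow $\mathrm{fl}_t$ given by
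$$\dot\gamma=v+\bar v,\qquad\nabla_tv=-\mathcal V(\dot\gamma;v).$$
Its trajectories are horizontal. By (15),
$$\frac d{dt}|v|\le-|v|\,\big(1-A(|v|)\big).$$
So along the trajectory starting at $(p,y)$ we have $|v(t)|\le|y|e^{-(1-A(|y|))t}$, and
$$\operatorname{length}(\gamma)=\int|v|\,dt\le\int_0^{|y|}\frac{ds}{1-A(s)} .$$
By completeness the trajectory exists for all $t\ge0$, and $\gamma(t)$ converges to a point $\kappa(p,y)$. This point satisfies the asserted distance bound.

These estimates are locally uniform in $(p,y)$. So each point of $E(s_A)$ has a neighbourhood $O$ and a time $t_0$ with $\mathrm{fl}_t(O)\subset\mathcal U$ for all $t\ge t_0$. Since $h$ is constant on horizontal curves in $\mathcal U$, we get $\kappa=h\circ\mathrm{fl}_{t_0}$ on $O$. Hence $\kappa$ is analytic.

Near the zero section we may take $t_0=0$, so $\kappa=h$ there. By the identity theorem, $\kappa$ is fibrewise holomorphic and satisfies $d\kappa(\mathcal H)=0$ on all of $E(s_A)$.

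Finally, fix $(p,y)$, with its trajectory $(\gamma,v)$ and time $t_0$. Horizontal transport along the fixed curve $\gamma|_{[0,t_0]}$ is a diffeomorphism $\Lambda$ from a neighbourhood of $y$ in $E_p$ to a neighbourhood of $v(t_0)$ in $E_{\gamma(t_0)}$. As $d\kappa(\mathcal H)=0$, we have $\kappa(p,\cdot)=h_{\gamma(t_0)}\circ\Lambda$ near $y$. So $\kappa(p,\cdot)$ is a locally biholomorphic extension of $h_p$.

### Sharpness

For the potentials $\pm\log(1\pm|z|^2)$ we have $\nabla R=0$ and $R(v,\bar x)v=\pm2\langle v,x\rangle v$. So (6) holds with $A(s)=s^2$, for which $\tan_A=\tan$, $r_A=\pi/2$ and $s_A=1$. In both cases $z$ is the Kähler normal chart at the origin.

On $\mathbb{CP}^n$ we have $W(X)=\frac{\tan r}{r}x$ and $D=-2\log\cos r$. These give equality in (b), and they blow up at $r=\pi/2$. On complex hyperbolic space, $h_0$ is the identity of the unit ball and $\operatorname{dist}(0,y)=\operatorname{artanh}|y|$. This gives equality in (c), and it blows up at $|y|=1$. ∎

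## 6. Proof of Theorem 4

Assume (1) at $p$. For $a,b,c,d\in E_p$ we use the Kähler identities: $\langle R(a,\bar b)c,d\rangle$ is symmetric in $a,c$ and in $b,d$, and $R(a,\bar b)^*=R(b,\bar a)$. Put
$$Q=Lx,\qquad P=LQ,\qquad P'=R(x,\bar Q)x,\qquad\Theta=L_{x\bar x}x .$$

**Step 1: $P=P'$.** For real $U=u+\bar u$ we have
$$\pi R(IX,U)IX=-R(x,\bar u)x-R(u,\bar x)x.$$
The series $\tanh(s/2)/(s/2)$ begins $1-s^2/12+s^4/120$. So the quintic term of (1) is $2(P+P')/5!$. Comparing with the part of (5) of bidegree $(3,2)$ in $(x,\bar x)$ gives
$$(2L_{\bar xx}+L_{x\bar x})x+4P=2(P+P').$$
The Ricci identity gives $(L_{x\bar x}-L_{\bar xx})x=(R(x,\bar x)\cdot R)(x,\bar x)x=P'-P$. Therefore
$$3\Theta=4(P'-P).$$
Since $\langle P,x\rangle=|Q|^2=\langle P',x\rangle$, the polynomial $\langle\Theta,x\rangle$ vanishes identically.

By the Bianchi identities, $\langle(\nabla^2_{x,\bar b_1}R)(x,\bar b_2)x,b_3\rangle$ is symmetric in $b_1,b_2,b_3$. So the derivative of $\langle\Theta,x\rangle$ with respect to $\bar x$ in the direction $\bar b$ is $3\langle\Theta,b\rangle$. Hence $\Theta=0$ and $P=P'$.

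**Step 2: $R\cdot R=0$ at $p$.** Take $a_1,a_2,a_3,b_1,b_2,b_3\in E_p$. For $\{i,i',i''\}=\{j,j',j''\}=\{1,2,3\}$ put
$$t_{ij}=\big\langle R(a_{i'},\bar b_j)a_{i''},\,R(b_{j'},\bar a_i)b_{j''}\big\rangle .$$
Let $r_i=\sum_jt_{ij}$ and $c_j=\sum_it_{ij}$. Expanding the action of $R(a_1,\bar b_1)$ as a derivation gives
$$\big\langle(R(a_1,\bar b_1)\cdot R)(a_2,\bar b_2)a_3,\,b_3\big\rangle=t_{12}+t_{13}-t_{21}-t_{31}=r_1-c_1. \tag{18}$$

The form $c_1+c_2-2c_3$ is symmetric in $a_1,a_2,a_3$ and in $b_1,b_2$. When these five vectors all equal $x$, its value is $6\langle P-P',b_3\rangle=0$. By polarization it vanishes identically. Permuting the $b_j$ gives $c_1=c_2=c_3$.

Exchanging the $a$'s with the $b$'s turns $t_{ij}$ into $\overline{t_{ji}}$, so also $r_1=r_2=r_3$. Since $\sum r_i=\sum c_j$, we get $r_1=c_1$. The components (18) determine $R\cdot R$, so $R\cdot R=0$ at $p$.

**Step 3: comparison with a symmetric space.** By Cartan's construction (see [H, Chapter IV]), an algebraic curvature tensor with $R\cdot R=0$ is the curvature tensor of a simply connected Riemannian symmetric space $M'$. Its holonomy algebra is spanned by the $R(U,V)$. These commute with $I_p$, so $M'$ is Hermitian symmetric. By [JW, Theorem 5.3], $M'$ has the same series $W$ as $(M,p)$.

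It remains to see that $W$ determines the normal potential. In Kähler normal coordinates, $W(X)=z(1)$, where
$$\ddot z^l=-\varphi^{\bar al}\varphi_{ij\bar a}\,\dot z^i\dot z^j,\qquad z(0)=0,\quad\dot z(0)=x.$$
Suppose that the normal potentials of $M$ and $M'$ first differ in degree $d$. Their difference in that degree is a nonzero sum $\sum_k\psi_k$, with $\psi_k$ of bidegree $(k,d-k)$ and $2\le k\le d-2$. By the geodesic equation, the $l$-th components of the two series $W$ differ in degree $d-1$ by
$$-\frac1{(d-1)(d-2)}\sum_kk(k-1)\,\partial_{\bar l}\psi_k(x,\bar x).$$
The summands have different bidegrees, so this is nonzero for some $l$, a contradiction.

The normal potentials therefore agree. So $\nabla R=0$ near $p$, and by analyticity on all of $M$. ∎
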